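\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\rt}{\mathsf{right}}
\newcommand{\Gst}{G^{st}}
\newcommand{\pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Z}{\mathbb{Z}}

\title{A Simple Constant Approximation for Scheduling Packets\\ on Line Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Packets are released over time on a directed line whose nodes have buffers of size
$B$ and whose links have capacity $c$, and as many as possible should be delivered.
Even, Medina and Ros\'en gave a randomized constant-factor approximation algorithm
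for this problem when $B=\Theta(c)$. We give a short, self-contained proof of their
theorem. Our algorithm samples paths from a fractional solution and resolves all
collisions by one local deflection rule. Its analysis is a single induction, which
shows that long runs of deflections are exponentially unlikely. The assumption
$B=\Theta(c)$ is not needed: the expected approximation ratio is at most $160$ for all
$B$ and $c$.
\end{abstract}

\paragraph{Keywords.} Approximation algorithms, packet scheduling, deflection routing,
randomized rounding.

\section{Introduction}

We consider offline throughput maximization on a directed line of $n$ nodes. In one time
step a node can hold $B$ packets and a link can carry $c$ packets. Given $M$ packets,
each with a source, a destination and a release time, we must choose which ones to
deliver and schedule them. Even, Medina and Ros\'en~\cite{EMR} proved that this problem
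has a randomized constant-factor approximation algorithm when $B=\Theta(c)$. We give a
simpler proof, which also removes the condition on $B$ and $c$.

The problem amounts to packing paths in a directed grid. Suppose for now that $B=c=1$.
We solve the fractional relaxation, scale it down by a constant, and sample from it a
tentative path, or \emph{plan}, for each packet. Plans may collide. However, a grid node
has two incoming and two outgoing edges, so the loser of a collision can always take the
other edge and return to its plan later. Thus no packet is dropped on its way. A packet
is rejected only if its source is occupied, and this is unlikely as long as packets stay
close to their plans.

The heart of the proof is Lemma~\ref{lem:tail}, which says that they do. A packet that
is deflected $\ell$ times in a row has met $\ell$ other packets. Either their plans all
cross a window of $3\ell$ edges, which is exponentially unlikely, or one of them has
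itself suffered a run of $2\ell$ deflections. This gives a downward induction on $\ell$.
General capacities reduce to unit ones by stretching the grid.

The proof in~\cite{EMR} splits the packets into four classes by distance. The shortest
class is handled by a lemma on bounded path lengths and an exhaustive search. The others
go through shifted tilings, randomized rounding, filtering on a sketch graph, maximum
flows analyzed by rectangular cuts, and crossbar routing. We keep only the linear
program and the sampling. The only outside facts we use are that linear programs can be
solved, and flows decomposed into paths, in polynomial time.

\subsection{Related Work}

Throughput with bounded buffers was introduced by Aiello et al.~\cite{AKOR}. Centralized
online algorithms for the line with polylogarithmic competitive ratios appear
in~\cite{AKK,AZ,EM,EMP}. In the offline setting, R\"acke and Ros\'en~\cite{RR} obtained
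an $O(\log^* n)$-approximation, and~\cite{EMR} improved this to a constant for
$B=\Theta(c)$. These two papers are the closest to ours. We know of no earlier ratio
that is independent of all of $n$, $B$ and $c$.

Several of our ingredients are borrowed. The space-time grid is standard
\cite{ARSU,AZ,RR}. Sampling paths from a fractional flow is due to Raghavan and
Thompson~\cite{RT}, and both~\cite{RR} and~\cite{EMR} sample and then repair.
Deflection (hot-potato) routing is classical; see~\cite{FR}, and see~\cite{BHW} for
injecting packets whenever a link is free. Letting straight traffic go first, while
turning traffic looks for a vacant line, is the idea of the crossbar routing of Even,
Medina and Patt-Shamir~\cite[Proposition~5]{EMP}, who use it inside one tile. Our
induction is in the spirit of delay-sequence arguments~\cite{Upfal}, and of analyses of
linear probing in which a long run forces a crowded interval~\cite{Thorup}. What we add
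is the use of deflections to follow sampled plans through the whole grid, and the
analysis of this process.

\section{Preliminaries}

\subsection{Model and problem statement}

We use the model of~\cite{EMR}. The nodes are $0,\dots,n-1$, and there is a link from
each node $v<n-1$ to $v+1$. The input consists of $n$, positive integers $B$ and $c$,
and requests $r_i=(a_i,b_i,t_i)$ with $a_i<b_i$, for $1\le i\le M$. A schedule accepts
or rejects each request. The packet of an accepted request $r_i$ is at $a_i$ at time
$t_i$. In each step it is either stored at its current node or forwarded to the next
one, until it reaches $b_i$ and disappears. In any step, a node may store at most $B$
packets and a link may forward at most $c$. The \emph{throughput} is the number of
accepted requests, and $\opt$ denotes its maximum. Capacities above $M$ are useless, so
we assume $B,c\le M$.

\subsection{Path packing in a directed grid}

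\paragraph{Notation.}
All our grids have vertex set $\Z^2$. The two edges leaving $(x,y)$ are the
\emph{horizontal} edge $\rt(x,y)$, which goes to $(x+1,y)$, and the \emph{vertical} edge
$\up(x,y)$, which goes to $(x,y+1)$. We call $x$ the column and $y$ the row of $(x,y)$.

\paragraph{The space-time grid.}
Represent node $v$ at time $t$ by the point $(t-v,v)$. Storing is then a step to the
right, and forwarding is a step up. Let $\Gst$ be the grid in which horizontal edges
have capacity $B$ and vertical edges have capacity $c$. A \emph{path for $r_i$} starts
at the \emph{source} $(t_i-a_i,a_i)$ and ends as soon as it reaches row $b_i$. A
schedule is the same thing as a choice of one path for each accepted request, within the
capacities of $\Gst$.

\paragraph{The fractional relaxation.}
Call a column \emph{active} if it contains a source or lies at most $M$ columns to the
right of one. Some optimal schedule uses only active columns
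(Lemma~\ref{lem:active} in the appendix). Hence $\opt$ is at most the value of the
following linear program, in which $p$ ranges over the paths for $r_i$ that use only
active columns:
\begin{equation}\label{eq:lp}
\max \sum_{i,p} f_i(p)
\quad\text{s.t.}\quad
|f_i|\triangleq\sum_p f_i(p)\le 1\ \ \forall i,\qquad
\sum_i\sum_{p\ni e} f_i(p)\le \mathrm{cap}(e)\ \ \forall e,\qquad f\ge 0 .
\end{equation}
This is a multi-commodity flow problem on an acyclic graph with $O(nM^2)$ vertices. So
an optimal solution, given as a list of paths, can be found in polynomial time.

\section{Outline of the Algorithm}

Throughout, $\lambda\triangleq 1/80$. In Section~\ref{sec:deflection} we consider a grid
with unit capacities, and independent random paths that put expected load at most
$\lambda$ on each edge. We show how to make them edge-disjoint while keeping each one
with probability at least $1/2$. In Section~\ref{sec:algorithm} we obtain such paths
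from~\eqref{eq:lp} and translate the outcome into a schedule. This proves the following.

\begin{theorem}[Main Result]\label{thm:main}
There is a randomized polynomial-time algorithm that, for all $B,c\ge1$, computes a
schedule whose expected throughput is at least $\opt/160$.
\end{theorem}

\section{Deflection Routing in the Unit Grid}\label{sec:deflection}

A \emph{plan} is a finite directed path in $\Z^2$ whose last edge is vertical. Its first
node is its \emph{source}, and its last row is its \emph{target row}. In this section
$P_1,\dots,P_M$ are independent random variables, each taking finitely many values.
Each value is a plan or is empty, and
\begin{equation}\label{eq:load}
\sum_i \pr{e\in P_i}\le\lambda\qquad\text{for every edge } e .
\end{equation}
For each nonempty $P_i$, a packet $i$ waits at the source of $P_i$.

\begin{theorem}\label{thm:rounding}
The rule below routes the packets that it admits along edge-disjoint paths, from their
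sources to their target rows. Conditioned on any nonempty value of $P_i$, packet $i$ is
admitted with probability at least $1/2$.
\end{theorem}

\subsection{The Routing Rule}

Suppose that packet $i$ is at $(x,y)$, below its target row. Its plan starts inside the
quadrant $Q(x,y)\triangleq\{(x',y') : x'\le x,\ y'\le y\}$ and ends outside it, so it
leaves this quadrant along exactly one edge. If that edge is vertical, the packet
\emph{asks for} $\up(x,y)$. Otherwise it asks for $\rt(x,y)$. In other words, a packet
asks to be forwarded when its plan would have forwarded it by now.

The nodes $z=(x,y)$ are processed in order of $x+y$, as follows.
\begin{enumerate}
\item Remove every arriving packet whose target row is $y$.
\item If no arriving packet remains and exactly one plan starts at $z$, admit the packet
  of that plan. Otherwise reject all packets whose source is $z$.
\item Send each packet at $z$ along the edge it asks for, with one exception: if two
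  packets ask for the same edge, both continue in the direction in which they arrived.
  One of them thereby gets the edge, and we say that it \emph{deflects} the other.
\end{enumerate}
By induction, each edge carries at most one packet. Indeed, in step~3 there is either at
most one packet, or one from the left and one from below, and these two leave on
different edges.

\subsection{The Shape of a Detour}

Split the nodes that a packet visits below its target row into \emph{phases}: maximal
stretches in which it asks for the same direction. The \emph{counter} of the packet at a
node is the number of times it was deflected earlier in its current phase.

\begin{lemma}\label{lem:shape}
Suppose that packet $i$ asks for $\up(x,y)$ with counter $\ell$.
\begin{enumerate}[(a)]
\item $P_i$ contains $\up(x-h,y)$ for some $0\le h\le\ell$.
\item If $\ell\ge1$, then $P_i$ enters column $x-\ell$ from the left, in some row $y^*$,
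  and for some $j\ge0$ the following holds. The packet asked for
  $\rt(x-\ell-1,\,y^*+j)$ with counter at least $j$. It was then deflected at the nodes
  $(x-h,\,y^*+j)$, $1\le h\le\ell$, by $\ell$ distinct packets, each asking for the
  vertical edge at its node.
\end{enumerate}
The same statements hold with the two coordinates exchanged.
\end{lemma}

\begin{proof}
A packet that arrives in the direction it asks for is not deflected, so the deflections
of a phase all come at its beginning. Hence the current phase began at a node
$z_0=(x-\ell,y_0)$ with $y_0\le y$, and its first $\ell$ steps were deflections along
row $y_0$. The deflecting packets left row $y_0$ on different edges, so they are
distinct.

We claim that $z_0$ lies on $P_i$. This is clear if $z_0$ is the source, and in that
case $\ell=0$, because an admitted packet is alone at its source. Otherwise there was a
previous phase, in which the packet asked to go right. A deflection does not change the
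edge by which the plan leaves the packet's quadrant, so it does not start a new phase.
Thus the packet reached $z_0$ along $\rt(x-\ell-1,y_0)$, having asked for this edge.
This means that $P_i$ enters column $x-\ell$ in a row $y^*\le y_0$. Since the packet asks
to go up at $z_0$, the plan also leaves row $y_0$ in a column at most $x-\ell$. A
directed path with these two properties passes through $z_0$.

Now $z_0$ lies on $P_i$ and in $Q(x,y)$. So the vertical edge by which $P_i$ leaves
$Q(x,y)$ is in a column between $x-\ell$ and $x$, which proves~(a). Everything so far is
equally valid with the coordinates exchanged. For~(b), put $j=y_0-y^*$. The exchanged
form of~(a), applied at $(x-\ell-1,y_0)$, shows that the counter there was at least~$j$.
\end{proof}

By~(b), counters are smaller than $M$. By~(a), a packet therefore never gets more than
$M$ columns past the end of its plan. Hence every admitted packet reaches its target
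row, and the rule takes time polynomial in $M$ and the lengths of the plans.

\subsection{Bounding the Number of Deflections}

\paragraph{Notation.}
Let $A(e,\ell)$ be the event that some packet asks for the edge $e$ with counter at
least $\ell$. To \emph{fix} $P_i$ is to condition on one of its possible values, which
may be the empty one. Plans that are not fixed remain independent and keep their
distributions.

\begin{lemma}\label{lem:tail}
Let $\ell\ge16$ be an integer, and fix at most $\ell/4$ of the $P_i$ arbitrarily. Then
$\pr{A(e,\ell)}\le 2^{-\ell}$ for every edge $e$.
\end{lemma}

\begin{proof}
We use downward induction on $\ell$. For $\ell\ge M$ the event is impossible. For the
step, the induction hypothesis gives $\pr{A(e,\ell+1)}\le2^{-\ell-1}$. So it suffices to
bound by $2^{-\ell-1}$ the probability that some packet asks for $e$ with counter
exactly $\ell$. We treat $e=\up(x,y)$; the horizontal case is symmetric.

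Call $i$ a \emph{candidate} if $P_i$ contains one of the edges $\up(x-h,y)$,
$0\le h\le\ell$. By Lemma~\ref{lem:shape}(a) we need only consider candidates, and
by~\eqref{eq:load} their expected number is at most $\ell/4+\lambda(\ell+1)\le\ell$.

Consider one index $i$, and fix $P_i$ as well, to a value that makes $i$ a candidate.
Now at most $\ell/4+1\le 2\ell/4$ plans are fixed, so the induction hypothesis applies
to every threshold that is at least $2\ell$. The row $y^*$ of Lemma~\ref{lem:shape}(b)
is now determined; if it does not exist, packet $i$ cannot ask for $e$ with counter
$\ell$. If packet $i$ does ask for $e$ with counter $\ell$, then that lemma provides a
number $j$ and $\ell$ deflecting packets, and one of three cases occurs.
\begin{enumerate}[(i)]
\item \emph{$j\ge2\ell$.} Then $A(\rt(x-\ell-1,y^*+j),\,j)$ holds. This case has
  probability at most $\sum_{j\ge2\ell}2^{-j}=2\cdot4^{-\ell}$.

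\item \emph{$j<2\ell$, and some deflecting packet has counter at least $2\ell$.} Then
  $A(\up(x-h,y^*+j),\,2\ell)$ holds for one of $2\ell^2$ pairs $(j,h)$. This case has
  probability at most $2\ell^2\cdot4^{-\ell}$.

\item \emph{$j<2\ell$, and all deflecting packets have counters below $2\ell$.} By
  Lemma~\ref{lem:shape}(a), each of their plans contains one of the edges
  $\up(x-h,y^*+j)$, $1\le h\le3\ell$. None of these packets is $i$, so at least
  $q\triangleq\lceil3\ell/4\rceil$ of their plans are not fixed. For a given $j$, the
  expected number of unfixed plans that contain such an edge is at most $3\lambda\ell$.
  By independence and a union bound over sets of $q$ plans, the probability that $q$ of
  them do so is at most
  \[
    \frac{(3\lambda\ell)^q}{q!}\le\Big(\frac{9\lambda\ell}{q}\Big)^{q}
    \le(12\lambda)^{3\ell/4}\le4^{-\ell},
  \]
  where we used $q!\ge(q/3)^q$ and $(12\lambda)^3=0.15^3<4^{-4}$. This case has
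  probability at most $2\ell\cdot4^{-\ell}$.
\end{enumerate}
The three bounds add up to at most $3\ell^2\,4^{-\ell}$. Multiplying by the expected
number of candidates gives $3\ell^3\,4^{-\ell}$. This is at most $2^{-\ell-1}$, since
$6\ell^3\le2^\ell$ for $\ell\ge16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Only the probability of admission remains to be checked. Fix $P_i$ to a plan with source
$(x,y)$. If packet $i$ is rejected, then another plan starts at $(x,y)$, or another
packet asks for $\up(x,y)$ or $\rt(x,y)$. By Lemma~\ref{lem:shape}(a), it follows that
$A(\up(x,y),16)$ or $A(\rt(x,y),16)$ holds, or that another plan contains one of the
$32$ edges $\up(x-h,y)$, $\rt(x,y-h)$, $0\le h\le15$. By Lemma~\ref{lem:tail}
and~\eqref{eq:load}, the probability of this is at most $2\cdot2^{-16}+32\lambda<1/2$.
\end{proof}

\section{Approximation Algorithm for Arbitrary Capacities}\label{sec:algorithm}

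\subsection{The Algorithm}

To pass to unit capacities, we replace each row of $\Gst$ by $B$ rows and each column by
$c$ columns.
\begin{enumerate}
\item\label{st:lp} Compute an optimal solution $f$ of~\eqref{eq:lp}.
\item\label{st:sample} Independently for each $i$, choose the path $p$ with probability
  $\lambda f_i(p)$, and no path with the remaining probability.
\item\label{st:stretch} Independently for each $i$, choose an offset $(\alpha,\beta)$
  uniformly from $\{0,\dots,c-1\}\times\{0,\dots,B-1\}$. Let $P_i$ be the image of the
  chosen path under $(x,y)\mapsto(cx+\alpha,\,By+\beta)$, each edge being stretched to a
  straight segment. If no path was chosen, $P_i$ is empty.
\item\label{st:route} Apply the rule of Section~\ref{sec:deflection} to
  $P_1,\dots,P_M$, and accept the requests whose packets are admitted.
\item\label{st:contract} Map the route of each admitted packet $i$ back to $\Gst$ by
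  $(X,Y)\mapsto(\lfloor X/c\rfloor,\lfloor Y/B\rfloor)$, and cut it off when it first
  reaches row $b_i$.
\end{enumerate}

\subsection{Approximation Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $B,c\le M$, the plans have polynomial length, so all stages take polynomial time.

The output is a schedule. Stage~\ref{st:contract} maps the source of $P_i$ to the source
of $r_i$, and the target row of $P_i$ to row $b_i$. It either contracts a unit edge or
maps it onto an edge of $\Gst$. Exactly $B$ unit edges are mapped onto each horizontal
edge, and exactly $c$ onto each vertical edge. The routes of Stage~\ref{st:route} are
edge-disjoint, so their images respect the capacities.

The $P_i$ are independent, and we check~\eqref{eq:load}. Let $e=\rt(X,Y)$ be a unit
edge. A plan can contain $e$ only if its offset satisfies $\beta\equiv Y\pmod B$, which
happens with probability $1/B$. For each such offset, $e$ lies in the image of exactly
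one edge of $\Gst$. That edge is horizontal, so it carries flow at most $B$. Averaging
over the offsets gives $\sum_i\pr{e\in P_i}\le\frac1B\cdot\lambda B=\lambda$. Vertical
edges are handled in the same way, with $c$ in place of $B$.

Finally, $P_i$ is nonempty with probability $\lambda|f_i|$. By
Theorem~\ref{thm:rounding}, request $r_i$ is accepted with probability at least
$\lambda|f_i|/2=|f_i|/160$. So the expected throughput is at least
$\sum_i|f_i|/160\ge\opt/160$.
\end{proof}

\begin{remark}
The last bound holds for each request separately. Hence the same ratio holds when
requests have nonnegative weights: put the weights in the objective of~\eqref{eq:lp}.
The proof also shows that the integrality gap of~\eqref{eq:lp} is at most $160$.
\end{remark}

\appendix
\section{Restricting the Grid to Active Columns}

\begin{lemma}\label{lem:active}
For every schedule there is one that accepts the same requests and uses only active
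columns.
\end{lemma}

\begin{proof}
Treat the maximal blocks of consecutive active columns from left to right. The last $M$
columns of a block contain no source, so every path that visits them enters them from
the left. There are at most $M$ such paths. Give each its own column among these $M$,
and reroute it: it stays in its row of entry until it reaches that column, and then goes
straight up to its destination row. In these columns a vertical edge now carries at most
one path, and a horizontal edge carries no more paths than entered in its row. So the
capacities are respected, and no path leaves the block.
\end{proof}

\end{document}
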